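\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof~:}\ }{\ \rule{1mm}{2mm}\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{On quasi-cyclic unimodular lattices and the Conway--Thompson bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Conway--Thompson theorem provides even unimodular lattices whose packing
density is at least a constant times $2^{-n}$. We study a family of even
unimodular lattices on which a large cyclic group acts, so that short vectors
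are either absent or numerous. Random members of this family reach density
$cn\ln\ln n\,2^{-n}$, along a sequence of dimensions whose consecutive ratios
tend to $1$. We also obtain density $cn2^{-n}$ in every large dimension in which
even unimodular lattices exist.
\end{abstract}

\section{Introduction}

Even unimodular lattices exist exactly in the dimensions $n$ divisible by $8$,
and a basic problem is to determine how large their minimum
$\min L=\min_{v\in L\setminus\{0\}}v\cdot v$ can be. Let us call the {\em gain}
$G(L)$ of such a lattice the volume of the ball of radius $\sqrt{\min L}$. The
associated sphere packing has density $G(L)2^{-n}$. Conway and Thompson
\cite[Ch.~II, \S9]{MH}, \cite{CS} deduced from Siegel's mass formula that one can
achieve
\begin{equation}\label{eq:CT}
\min L\geq \frac{n}{2\pi e}+\frac{\ln n}{2\pi e}-O(1),
\end{equation}
that is, a gain bounded below by a positive constant. This is the unimodular
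counterpart of the Minkowski--Hlawka bound. For unrestricted lattices, that bound
has been improved by unbounded factors many times since 1947. Can the same be
done for \eqref{eq:CT}?

To our knowledge this question has remained open. One way to improve on a random
lattice is to repair it, by deforming it until its short vectors have become long
enough. This is very effective in general, but unimodular lattices of a given
dimension are finite in number and a deformation destroys integrality.

Another way is to change the random ensemble, and it is here that we borrow from
the work of Boutros and Z\'emor on turbo codes \cite{BZ}. They observed that a
random quasi-cyclic interleaver has about the same expected number of short
cycles as a uniformly random one, but that these cycles come in orbits of a
cyclic group. The probability that any of them exists is therefore at most their
expected number {\em divided by the order of the group}. Nothing has to be
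repaired, which makes the argument suitable for rigid objects.

We apply it to unimodular lattices with a fixed-point-free automorphism of order
$m$. Our main result (Theorem~\ref{th:main}) is that the gain can be made
proportional to $m$, and $m$ can be as large as a constant times $n\ln\ln n$. The
point that needs proof is that the symmetry does not increase the expected number
of short vectors. In the dimensions not reached in this way, a sieve on the
orbits $\{\pm v\}$ yields a gain proportional to $n$ (Theorem~\ref{th:all}). In
both cases the term $\ln n$ of \eqref{eq:CT} becomes at least $3\ln n$. We do not
reach the gains now known for lattices that are not required to be integral.

Section 2 reviews earlier work and Section 3 introduces the family of lattices.
Section 4 contains the analysis of their minimum. Section 5 deals with arbitrary
dimensions.

\section{Previous work on dense lattices}

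The methods that bear on our question fall into four groups.

\begin{itemize}
\item {\bf Averaging over a genus}.

The bound \eqref{eq:CT} is a first moment estimate based on Siegel's theorem
\cite{Siegel}. Unimodular lattices with a prescribed automorphism, their
description by Hermitian forms, and the corresponding mass formulas were studied
by Bayer-Fluckiger \cite{Bayer}. The family of Section 3 is of this type.

\item {\bf Ensembles with symmetry}.

Division by the size of an orbit was used by Gaborit and Z\'emor \cite{GZ} to
improve the Gilbert--Varshamov bound for linear codes. Venkatesh \cite{V} used
the $m$-th roots of unity to obtain lattices of density $cn\ln\ln n\,2^{-n}$, and
our choice of group and of $m$ is his. Autissier \cite{Aut} and Moustrou
\cite{Mou} treated symplectic lattices. These works are the closest to ours. They
do not produce unimodular lattices, and the lattice results rest on mean value
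formulas of Minkowski--Hlawka type, whereas the norms of our vectors are confined
to a discrete set. To deal with this we use that algebraic integers cannot have
very small height in our fields, as Gargava, Serban and Viazovska \cite{GSV} do
for moments of module lattices.

\item {\bf Higher moments}.

Schmidt \cite{Schmidt} gained a factor $cn$ over Minkowski--Hlawka by
inclusion-exclusion on linearly independent vectors; see Klartag \cite{KP} for a
recent account. Section 5 adapts Schmidt's method. Yuan and Zhu \cite{YZ}
recently obtained a factor of the same order for linear and quantum codes.

\item {\bf Deformation}.

Rogers \cite{Rogers} gained a factor $cn$ by a linear change of variables, and
Klartag \cite{K} a factor $cn^2$ by a random one. Combined with cyclotomic
symmetry, the latter gives $cn^2\ln\ln n$ \cite{AGZ,GGS}. None of these
deformations preserves integrality.
\end{itemize}

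\section{Quasi-cyclic unimodular lattices}\label{sec:family}

Let $m>1$ be an integer that is not a prime power, with $m\not\equiv2\bmod4$; in
particular $m\geq12$ and $\varphi(m)\geq 4$. Let $\zeta$ be a primitive $m$-th
root of unity, $K=\Q(\zeta)$, and let $F$ be the maximal real subfield of $K$, of
degree $f=\varphi(m)/2$. Denote by $\dd$ and $\Delta$ the different and the
discriminant of $F$. The extension $K/F$ is unramified at all finite primes
\cite[Prop.~2.15]{Wash}, so the different of $K$ is $\dd\Oo_K$.

Let $t$ be even and let $V=K^t$. We equip $V$ with the forms
$$h(x,y)=\sum_{i=1}^tx_i\bar y_i,\qquad x\cdot y=\Tr_{K/\Q}h(x,y).$$
The second one is positive definite on the $\Q$-vector space $V$, whose dimension
is
$$n=t\varphi(m)=2tf.$$
For every prime $\p$ of $F$ fix a local generator $d_\p$ of $\dd$, with $d_\p=1$
if $\p\nmid\dd$. We shall say that an $\Oo_K$-lattice $L\subset V$ is
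{\em $(m,t)$-quasi-cyclic} if, for every $\p$, its completion $L_\p$ has an
$h$-orthogonal basis $b_1,\ldots,b_t$ with $h(b_i,b_i)=d_\p^{-1}$.

\begin{lemma}\label{lem:family}
There exist $(m,t)$-quasi-cyclic lattices. Each of them is even and unimodular,
and the number of its vectors of any given positive norm is a multiple of $m$.
\end{lemma}

\begin{proof}
For existence we may suppose $t=2$ and then take orthogonal sums. A lattice may
be prescribed arbitrarily at finitely many primes, so we keep the standard
lattice at the primes $\p\nmid\dd$. Let $\p\mid\dd$. Since $\p$ is unramified in
$K$, every element of $F_\p$ of even valuation is a norm $a\bar a$ from
$K\otimes F_\p$. Choose $z\in F_\p$ whose valuation is even and smaller than that
of $d_\p^{-1}$. Then $z$ and $d_\p^{-1}-z$ are both norms, whence
$d_\p^{-1}=a\bar a+b\bar b$. The vectors $(a,b)$ and $(-\bar b,\bar a)$ form the
required basis.

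The dual of $L$ is $\{x:h(x,L)\subset\dd^{-1}\Oo_K\}$, which equals $L$ locally
everywhere. For $x\in L$ we have $h(x,x)\in\dd^{-1}$, so
$x\cdot x=2\Tr_{F/\Q}h(x,x)$ is even. Finally, multiplication by $\zeta$ is an
isometry of $L$, and the $m$ vectors $\zeta^jv$ are distinct when $v\neq0$.
\end{proof}

For example, $m=12$ and $t=2$ give the lattice $E_8$, whose $240$ roots are split
into $20$ orbits of size $12$.

The $(m,t)$-quasi-cyclic lattices form one genus of Hermitian lattices, hence
finitely many isometry classes. We choose a class at random, with probability
inversely proportional to the order of its unitary automorphism group.

\section{Analysis of the minimum}\label{sec:analysis}

Throughout this section $t\geq512$, so that $n\geq2048$. We write $T_\sigma$ for
the image of $T\in F$ under the real embedding $\sigma$, and we put
$$g_t(u)=\frac{(2\pi)^tu^{t-1}}{(t-1)!}\quad(u\geq0),\qquad g_t(u)=0\quad(u<0).$$
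This is the density of the image of Lebesgue measure on $\R^{2t}$ under
$x\mapsto|x|^2/2$. We take from the literature the following two statements.

\medskip\noindent{\bf Facts:}
\begin{enumerate}
\item (Siegel--Weil formula for Hermitian forms of rank $t>2$, \cite{Weil}.) For
totally positive $T\in\dd^{-1}$, the expected number of $v\in L$ with $h(v,v)=T$
equals
$$\Delta^{-1/2}\prod_\sigma g_t(T_\sigma)\prod_\p\delta_\p(T).$$
Here $\delta_\p(T)$ is the limit, as $\nu\to\infty$, of $(N\p)^\nu$ times the
probability that a uniformly random $x\in L_\p$ satisfies
$h(x,x)\equiv T\bmod\p^\nu\dd^{-1}$.
\item (\cite[Ch.~2]{Wash}.) Let $\ell$ be a prime and $m=\ell^am'$ with
$\ell\nmid m'$. There are at most $\varphi(m')$ primes of $K$ above $\ell$, and
their common norm is congruent to $1$ modulo $m'$.
\end{enumerate}

We first dispose of the finite primes.

\begin{lemma}\label{lem:local}
For every $T$ we have $\prod_\p\delta_\p(T)\leq1.01$.
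\end{lemma}

\begin{proof}
In the basis $b_1,\ldots,b_t$ we have $d_\p h(x,x)=\sum_ix_i\bar x_i$. Fourier
inversion gives $\delta_\p(T)\leq\sum_\psi|\gamma(\psi)|^t$, where $\psi$ runs
over the additive characters of $\Oo_{F,\p}$ and $\gamma(\psi)$ is the mean of
$\psi(x\bar x)$ over the integers $x$ of $K\otimes F_\p$. If $\psi$ has conductor
$\p^j$, then
$$|\gamma(\psi)|^2=E_y\big[\psi(y\bar y)\,E_x[\psi(x\bar y+\bar xy)]\big]
=(N\p)^{-2j}.$$
Indeed $\p$ is unramified in $K$, so the pairing $x\bar y+\bar xy$ is perfect and
the inner mean vanishes unless $\p^j$ divides $y$. There are at most $(N\p)^j$
characters of conductor $\p^j$, whence $\delta_\p(T)\leq(1-(N\p)^{1-t})^{-1}$.

The primes $\p$ above $\ell$ all have the same norm. By Fact 2 their number is
less than the norm of a prime of $K$ above $\ell$, which is at most $(N\p)^2$.
Therefore $\sum_{\p\mid\ell}(N\p)^{1-t}\leq\ell^{3-t}$, and the product is at most
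$\exp(2\sum_\ell\ell^{3-t})<1.01$.
\end{proof}

A vector $v$ has norm $v\cdot v=2j$ when $h(v,v)$ has trace $j$. We are thus led
to estimate
$$A_j=\Delta^{-1/2}\sum_{T\in\dd^{-1},\ \Tr T=j}\ \prod_\sigma g_t(T_\sigma).$$
This is a Riemann sum in dimension $f-1$, and it could a priori be exponentially
larger than the corresponding integral. The next lemma will rule this out. For
$x\in\R$ and $\beta\in\Oo_F$ let
$$\Pi(x,\beta)=\prod_\sigma\Big(1+\frac{(x+\beta_\sigma)^2}{e^2}\Big).$$

\begin{lemma}\label{lem:gap}
For every real $x$:
\begin{enumerate}
\item $\sum_{\beta\in\Oo_F}\Pi(x,\beta)^{-1}\leq2^{3.4f}$.
\item If $\beta\in\Oo_F\setminus\Z$, then $\Pi(x,\beta)\geq2^{f/60}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero algebraic integer has a conjugate of absolute value at least $1$. The
open unit cubes of $\R^f$ centred at the points $(x+\beta_\sigma)_\sigma$ are
therefore disjoint. The derivative of $\ln(1+u^2/e^2)$ is at most $1/e$ in
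absolute value, so
$$\frac1{1+u^2/e^2}\leq e^{1/(2e)}\int_{u-1/2}^{u+1/2}\frac{dv}{1+v^2/e^2}.$$
The integral over the whole line is $\pi e$, and $e^{1/(2e)}\pi e<2^{3.4}$. This
proves Point 1.

For Point 2, let $\beta$ have degree $D\geq2$ and let $u_1,\ldots,u_D$ be its
conjugates translated by $x$. We have
$(u_i-u_j)^2\leq2(u_i^2+u_j^2)\leq\frac12(1+4u_i^2)(1+4u_j^2)$. The discriminant
of $\beta$ is a nonzero integer, hence
$$1\leq\prod_{i<j}(u_i-u_j)^2\leq2^{-D(D-1)/2}\prod_i(1+4u_i^2)^{D-1}.$$
Thus $\prod_i(1+4u_i^2)\geq2^{D/2}$. Each conjugate occurs $f/D$ times among the
$\beta_\sigma$, and $(1+u^2/e^2)^{30}\geq1+4u^2$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:Aj}
For every $j\geq1$ we have $A_j\leq34\,e^{2\pi ej-n/2}/\sqrt n$.
\end{lemma}

\begin{proof}
For $\operatorname{Im}z>0$ we have $\int g_t(u)e^{2\pi iuz}du=(-iz)^{-t}$. The
lattice $\dd^{-1}\subset\R^f$ has covolume $\Delta^{-1/2}$ and dual $\Oo_F$.
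Poisson summation at $z=x+ie$ gives
$$\sum_{j\geq1}A_je^{-2\pi ej}e^{2\pi ijx}
=\sum_{\beta\in\Oo_F}\prod_\sigma\big(e-i(x+\beta_\sigma)\big)^{-t},$$
the right-hand side being absolutely convergent by Lemma \ref{lem:gap}. Extracting
the $j$-th Fourier coefficient and using $tf=n/2$, we get
$$A_j\leq e^{2\pi ej-n/2}\int_0^1\sum_{\beta\in\Oo_F}\Pi(x,\beta)^{-t/2}dx.$$
The terms $\beta\in\Z$ contribute to the integral
$$\int_\R(1+x^2/e^2)^{-n/4}dx=e\sqrt\pi\,\frac{\Gamma(n/4-1/2)}{\Gamma(n/4)}
\leq e\sqrt{\frac{4\pi}{n-4}}\leq\frac{10}{\sqrt n}.$$
By Lemma \ref{lem:gap}, and since $t\geq512$, the other terms contribute at most
$$2^{3.4f}\,2^{-(t/2-1)f/60}\leq2^{-tf/1000}=2^{-n/2000}\leq\frac{24}{\sqrt n}.$$
\end{proof}

Let $Z$ be the number of nonzero $v\in L$ with $v\cdot v\leq\mu$. Summing over
$j\leq\mu/2$, Fact 1 and Lemmas \ref{lem:local} and \ref{lem:Aj} yield:

\begin{lemma}\label{lem:expected}
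For every $\mu>0$ we have $E[Z]\leq35\,e^{\pi e\mu-n/2}/\sqrt n$.
\end{lemma}

Up to the constant, this is the estimate for unrestricted even unimodular
lattices that leads to \eqref{eq:CT}. In our family, however, $Z$ is a multiple
of $m$ by Lemma \ref{lem:family}, so that
\begin{equation}\label{eq:orbit}
P[Z>0]\leq E[Z]/m.
\end{equation}

To convert a bound on the minimum into a gain, suppose that
$\min L\geq n/(2\pi e)+a/(\pi e)$ with $0\leq a\leq\frac52\ln n$ and $n\geq2048$.
By Stirling's formula the unit ball has volume at least
$(2\pi e/n)^{n/2}e^{-1/(6n)}/\sqrt{\pi n}$. Hence
\begin{equation}\label{eq:gain}
G(L)\geq\Big(1+\frac{2a}n\Big)^{n/2}\frac{e^{-1/(6n)}}{\sqrt{\pi n}}
\geq\frac{e^{a-a^2/n-1/(6n)}}{\sqrt{\pi n}}\geq0.47\,\frac{e^a}{\sqrt n}.
\end{equation}
We can now state the main result.

\begin{theorem}\label{th:main}
Let $m$ be as in Section \ref{sec:family}, let $t\geq512$ be even and
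$n=t\varphi(m)$. For every $s>0$, a random $(m,t)$-quasi-cyclic lattice satisfies
$$\min L>\frac n{2\pi e}+\frac{\ln(m\sqrt n)-s}{\pi e}$$
with probability at least $1-35e^{-s}$. In particular, there is an even
unimodular lattice of dimension $n$ and packing density at least
$\frac m{120}2^{-n}$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{lem:expected} together with \eqref{eq:orbit}.
For the second take $s=4$, so that $35e^{-s}<1$. Since
$12\leq m\leq\varphi(m)^2\leq n^2$, we may apply \eqref{eq:gain} with
$a=\ln(m\sqrt n)-4$, and $0.47e^{-4}>1/120$.
\end{proof}

\begin{corollary}
There is a constant $c>0$ with the following property. For every $\theta>0$ and
every sufficiently large $N$, some dimension $n\in[N,(1+\theta)N]$ carries an even
unimodular lattice of packing density at least $cn\ln\ln n\,2^{-n}$.
\end{corollary}

\begin{proof}
Let $m_0$ be twice the product of the primes up to $\frac12\ln N$, so that
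$\varphi(m_0)=N^{1/2+o(1)}$. By the prime number theorem there is a prime
$p>\ln N$ such that $n=512\varphi(m_0)(p-1)$ lies in $[N,(1+\theta)N]$. Apply
Theorem \ref{th:main} with $m=m_0p$ and $t=512$. Mertens' theorem gives
$m/\varphi(m)\geq(e^\gamma+o(1))\ln\ln n$.
\end{proof}

\section{Arbitrary dimensions}

Theorem \ref{th:main} requires $n$ to have a large divisor of the form
$\varphi(m)$. For general $n$ we use only the orbits $\{\pm v\}$, and we make up
for their small size by counting many of them at a time.

Let $n$ be a large multiple of $8$. Now $L$ denotes a random even unimodular
lattice of dimension $n$, each class having probability inversely proportional to
the order of its automorphism group. The letters $c,C$ denote positive absolute
constants that may change from line to line. Fix a small constant $\eta>0$ and
let $k$ be the largest integer such that
$$B:=e^{2\pi ek-n/2}/\sqrt n\leq\eta n.$$
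Thus $k=n/(4\pi e)+O(\ln n)$. Put $\Lambda=\sum_{j=1}^kg_{n/2}(j)$. Stirling's
formula shows that $\Lambda\leq CB$.

Let $1\leq r\leq n/1000$. In what follows $S$ is a positive definite integral
$r\times r$ matrix with even diagonal. Let $w(S)$ be the density at $S$ of the
image of Lebesgue measure on $(\R^n)^r$ under the Gram map, in the coordinates
$S_{ii}/2$ and $S_{il}$, $i<l$. It is a constant multiple of
$(\det S)^{(n-r-1)/2}$. Call an independent $r$-tuple of vectors of $L$
{\em primitive} if it is a basis of the intersection of $L$ with its linear span.
We need two more classical statements.

\medskip\noindent{\bf Facts} (Siegel \cite{Siegel}, see also \cite{Kit}){\bf:}
\begin{enumerate}
\setcounter{enumi}{2}
\item The expected number of primitive tuples with Gram matrix $S$ is
$w(S)\prod_p\delta_p^*(S)$. Here $p^{rn-r(r+1)/2}\delta^*_p(S)$ is the number of
linearly independent tuples $(x_i)$ in $L/pL$ with
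$\frac12x_i\cdot x_i\equiv\frac12S_{ii}$ and $x_i\cdot x_l\equiv S_{il}$ modulo
$p$.
\item For real symmetric $X$ and positive definite $Y$,
$$\sum_Sw(S)e^{-\pi\tr(S(Y-iX))}=\sum_A\det\big(Y-i(X+A)\big)^{-n/2},$$
where $A$ runs over the symmetric integral matrices. The convergence is absolute
and locally uniform.
\end{enumerate}

\begin{lemma}\label{lem:tuples}
The expected number of primitive tuples with Gram matrix $S$ is
$(1+O(e^{-cn}))w(S)$. That of the other tuples with Gram matrix $S$ is
$O(e^{-cn})w(S)$.
\end{lemma}

\begin{proof}
Suppose that independent $x_1,\ldots,x_j\in L/pL$ have been chosen. Detect the
$j+1$ congruences on $x_{j+1}$ with additive characters. The trivial character
gives $p^{n-j-1}$. The others give zero if they do not involve the quadratic
condition, and Gauss sums of modulus $p^{n/2}$ if they do, since the form is
nondegenerate modulo $p$. After discarding the $p^j$ dependent vectors, the number
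of choices is $p^{n-j-1}$ up to an error of at most $2p^{n/2}$. Multiplying over
$j<r$ and over $p$, we obtain $\prod_p\delta^*_p(S)=1+O(e^{-cn})$.

A tuple that is not primitive has index $D\geq2$ in a primitive sublattice, whose
determinant is $\det S/D^2$. A lattice of rank $r$ has index $D$ in at most $D^r$
lattices. By the first part, such tuples have expected number at most
$2w(S)\sum_{D\geq2}D^{r-(n-r-1)}$.
\end{proof}

Let $\mathcal S$ be the set of matrices $S$ with diagonal entries at most $2k$.
Let $\mathcal S'$ consist of those $S\in\mathcal S$ for which $a^TSa\leq2k$ for
some $a\in\Z^r$ with $|a|^2\geq2$.

\begin{lemma}\label{lem:gram}
We have
$$\Big|\sum_{S\in\mathcal S}w(S)-\Lambda^r\Big|\leq(CB)^re^{-cn}
\qquad\text{and}\qquad\sum_{S\in\mathcal S'}w(S)\leq(CB)^re^{-cn}.$$
\end{lemma}

\begin{proof}
Write $\int dX$ for summation over the integral off-diagonal entries of a
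symmetric matrix $X$ and integration over its real diagonal entries. Take $X$
diagonal in Fact 4 and extract a Fourier coefficient. For positive integers
$j_1,\ldots,j_r$ this gives
\begin{equation}\label{eq:coef}
\sum_{S:\ S_{ll}=2j_l}w(S)e^{-\pi\tr(SY)}
=\int\det(Y-iX)^{-n/2}e^{-2\pi i\sum_lj_lX_{ll}}\,dX.
\end{equation}
We shall also use that the number of $u\in\Z^r$ with $|u|^2=q\geq1$ is at most
\begin{equation}\label{eq:count}
(2\sqrt q+1)^r\leq(1+q)^{2r}\leq(1+q/e^2)^{16r}.
\end{equation}

\smallskip
{\em An auxiliary integral.} Let
$\omega(X)=|\det(I-iX/e)|=\det(I+X^2/e^2)^{1/2}$ and
$J_r(s)=\int\omega(X)^{-s}dX$. We claim that
\begin{equation}\label{eq:J}
J_r(n/8)\leq(C/\sqrt n)^r.
\end{equation}
Let $s\geq n/10$. Write $X$ as a matrix $X'$ of size $r-1$, bordered by a column
$u\in\Z^{r-1}$ and a corner entry $x\in\R$. Then $\omega(X)=\omega(X')|z|$ with
$$z=1-ix/e+u^T(I-iX'/e)^{-1}u/e^2.$$
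The real part of $z$ is $\rho=1+u^TMu/e^2$, where $M=(I+X'^2/e^2)^{-1}\leq I$.
Hence $\int|z|^{-s}dx\leq C\rho^{1-s}/\sqrt n$. For $\tau>0$, Poisson summation
applied to both sides and the inequality $M^{-1}\geq I$ show that
$$\sum_ue^{-\tau u^TMu}\leq(\det M)^{-1/2}\sum_ue^{-\tau|u|^2}.$$
Now $(\det M)^{-1/2}=\omega(X')$, and $y\mapsto(1+y/e^2)^{1-s}$ is a positive
mixture of the functions $e^{-\tau y}$. Using \eqref{eq:count} we deduce
$$\sum_u\rho^{1-s}\leq\omega(X')\sum_u(1+|u|^2/e^2)^{1-s}\leq2\,\omega(X').$$
Thus $J_r(s)\leq(C/\sqrt n)J_{r-1}(s-1)$, with $J_0=1$. Since $n/8-r\geq n/10$,
this proves \eqref{eq:J}.

\smallskip
{\em The first sum.} Take $Y=eI$ in \eqref{eq:coef}. By Fourier inversion the
diagonal matrices $X$ contribute exactly
$\prod_lg_{n/2}(j_l)e^{-2\pi ej_l}$. Any other $X$ has operator norm at least
$1$, so $\omega(X)^2\geq1+e^{-2}$. The total contribution of these is at most
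$$e^{-rn/2}(1+e^{-2})^{-3n/16}J_r(n/8).$$
Multiply by $e^{2\pi e\sum j_l}$, sum over $j_1,\ldots,j_r\leq k$, and apply
\eqref{eq:J}.

\smallskip
{\em The second sum.} Fix $a$ and take $Y=e(I+aa^T/4)$. On the one hand
$|\det(Y-iX)|\geq\det Y=e^r(1+|a|^2/4)$. On the other hand
$$\det(Y-iX)=\det(eI-iX)\Big(1+\frac e4a^T(eI-iX)^{-1}a\Big),$$
and the last factor has real part at least $1$, so
$|\det(Y-iX)|\geq e^r\omega(X)$. Combining the two bounds with weights $3/4$ and
$1/4$, we see that \eqref{eq:coef} is at most
$$e^{-rn/2}(1+|a|^2/4)^{-3n/8}J_r(n/8).$$
If $a^TSa\leq2k$, then $\pi\tr(SY)\leq2\pi e\sum j_l+\pi ek/2$, and
$\pi ek/2=n/8+O(\ln n)$. Summing over the $j_l$, and then over $a$ by means of
\eqref{eq:count}, we get
$$\sum_{S\in\mathcal S'}w(S)\leq(CB)^re^{n/8+O(\ln n)}
\sum_{q\geq2}(1+q/4)^{16r-3n/8}.$$
The last sum is $O((3/2)^{-0.359n})$, and $0.359\ln(3/2)>0.14>1/8$.
\end{proof}

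We now sieve. Call a nonzero $v\in L$ {\em short} if $v\cdot v\leq2k$, and identify
$v$ with $-v$. Let $U_r$ be the number of independent sets of $r$ short vectors,
with $U_0=1$. Let $U'_r$ be the number of those whose linear span contains a
further short vector.

\begin{lemma}\label{lem:sieve}
For every odd $R$, the quantity
$\sum_{r=0}^R(-1)^rU_r-\sum_{r=1}^RU'_r$ equals $1$ if $L$ has no short vector,
and is at most $0$ otherwise.
\end{lemma}

\begin{proof}
The first case is clear. In the second, fix a short vector $v_0$. Removing $v_0$
matches the independent sets of size at most $R$ that contain $v_0$ with those of
size at most $R-1$ that do not span $v_0$, and matched sets cancel in the
alternating sum. An unmatched set either has size $R$, and then counts negatively,
or spans $v_0$ without containing it, and then is counted by some $U'_r$.
\end{proof}

Let $\lambda=\Lambda/2$. A set of $r$ short vectors corresponds to $2^rr!$ tuples.
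If it is counted by $U'_r$, then these tuples either are not primitive or have
their Gram matrix in $\mathcal S'$. Lemmas \ref{lem:tuples} and \ref{lem:gram}
therefore give
$$\Big|E[U_r]-\frac{\lambda^r}{r!}\Big|+E[U'_r]\leq\frac{(CB)^r}{r!}e^{-cn}.$$
Take for $R$ the largest odd integer not exceeding $n/1000$. By Lemma
\ref{lem:sieve} and Taylor's formula,
$$P[\min L>2k]\geq e^{-\lambda}-\frac{\lambda^{R+1}}{(R+1)!}-e^{CB-cn}.$$
Both $\lambda$ and $B$ are at most $C\eta n$. If $\eta$ is small enough, the first
term is at least $e^{-C\eta n}$ and the other two are at most $e^{-cn}$, with $c$
and $C$ independent of $\eta$. The probability is then positive for large $n$. So
some $L$ has $\min L\geq2k+2$, and the maximality of $k$ means that
$\pi e(2k+2)>n/2+\ln(\eta n^{3/2})$. Together with \eqref{eq:gain} this proves:

\begin{theorem}\label{th:all}
There are constants $c,C>0$ such that, for every sufficiently large $n$ divisible
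by $8$, there is an even unimodular lattice $L$ of dimension $n$ with
$$\min L\geq\frac n{2\pi e}+\frac{3\ln n}{2\pi e}-C$$
and with packing density at least $cn2^{-n}$.
\end{theorem}

\end{document}
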